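# How spark deficient are Gabor frames over non-cyclic groups?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malikiosis proved that every Gabor frame over a non-cyclic abelian group $G$ of order $N$ has spark at most $N$. We study the largest possible spark $\sigma(G)$. We improve his bound for every non-cyclic group except the Klein group, where it is optimal. For example, $\sigma(\mathbb Z_p^2)\le p^2-1$ for odd $p$, and $\sigma(G)\le 9N/16+1$ if $G$ contains $\mathbb Z_2^4$. Conversely, $\sigma(G)\ge N/2+2$ for every $G$, with equality exactly for $\mathbb Z_2^n$, $1\le n\le4$. The ratio $\sigma(G)/N$ tends to $1/2$ for $G=\mathbb Z_6^d$ as $d\to\infty$, and to $1$ for $G=\mathbb Z_p^n$ as $p\to\infty$. We also determine the maximal number of zeros of a short-time Fourier transform with generic window, exactly for $\mathbb Z_2^n$ and within a factor $O(\log^2N)$ for all groups.

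## 1. Introduction

Let $G$ be an abelian group of order $N\ge2$. Write $\mathbb Z_m=\mathbb Z/m\mathbb Z$, and write $\Gamma=G\times\widehat G$ additively. The time-frequency shifts on $\mathbb C^G$ are
$$\pi(x,\xi)\varphi(y)=\xi(y)\varphi(y-x).$$
The *spark* of the Gabor system $(\pi(\lambda)\varphi)_{\lambda\in\Gamma}$ is the least size of a linearly dependent subfamily. Full spark means spark $N+1$.

Call $\Lambda\subseteq\Gamma$ *dependent* if $(\pi(\lambda)\varphi)_{\lambda\in\Lambda}$ is linearly dependent for every $\varphi$. Call it *non-spanning* if this family fails to span $\mathbb C^G$ for every $\varphi$. Put
$$\sigma(G)=\min\{|\Lambda|:\Lambda\text{ dependent}\},\qquad \zeta(G)=\max\{|\Lambda|:\Lambda\text{ non-spanning}\}.$$

Minors are polynomials in $\varphi$. So outside a proper algebraic set of windows, all subfamilies attain their maximal ranks simultaneously. This gives the two invariants the following meaning.

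* $\sigma(G)$ is the largest spark of a Gabor frame over $G$, and almost every window attains it.
* For every window $\varphi$ there is $f\ne0$ whose short-time Fourier transform $V_\varphi f(\lambda)=\langle f,\pi(\lambda)\varphi\rangle$ has at least $\zeta(G)$ zeros. For almost every $\varphi$, no $f\neq0$ gives more.

### Previous results

For cyclic groups, $\sigma(G)=N+1$ and $\zeta(G)=N-1$. This is due to Lawrence, Pfander and Walnut [LPW] for prime $N$ and to Malikiosis [M15] in general. Full spark fails for the Klein group (see [P]). The main theorem of [M18] is
$$\sigma(G)\le N\quad\text{for every non-cyclic }G.\tag{1}$$
That paper also shows that $\zeta(\mathbb Z_p^2)\ge2p^2-2$, and that $\zeta(G)\ge3N/2$ if $G\supseteq\mathbb Z_2^2$.

I know of no later improvement of (1), and of no lower bound for $\sigma(G)$ linear in $N$ for general $G$. The recent papers [L, SS] concern cyclic groups. So do the random-window estimates of [PR], which treat sets of size $O(N/\log N)$. For general groups one has the uncertainty principle $|\operatorname{supp}V_\varphi f|\ge N$, with refinements by Krahmer, Pfander and Rashkov [KPR].

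### New results

**Theorem A (upper bounds).**

1. If $G$ contains $\mathbb Z_p^2$ for an odd prime $p$, then $\sigma(G)\le(1-2/p^2)N+1$.
2. If $G$ contains $\mathbb Z_2^n$ with $n\in\{2,3,4\}$, then $\sigma(G)\le(\frac12+2^{-n})N+1$.
3. If $G$ contains $\mathbb Z_2^j\times B$ with $|B|\le2^j-2$, then $\sigma(G)\le\big(1-\frac{|B|+1}{2^{j+1}}\big)N+1$.

In particular, $\sigma(G)\le N-1$ for every non-cyclic group other than $\mathbb Z_2^2$.

**Theorem B (sharp lower bound).** For every $G$,
$$\sigma(G)\ge \frac N2+2.$$
Equality holds if and only if $G\cong\mathbb Z_2^n$ with $1\le n\le4$.

The inequality holds in greater generality. Fewer than $N/2+2$ Hilbert–Schmidt orthogonal unitaries on $\mathbb C^N$ always send some vector to linearly independent vectors.

**Theorem C (asymptotic values).**

1. If $|G_0|$ is even and not a power of $2$, then $\sigma(G_0^d)/|G_0|^d\to\frac12$ as $d\to\infty$.
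2. For every prime $p$ and $n\geq 1$, we have $\sigma(\mathbb Z_p^n)>(1-2n\,p^{-1/(n+1)})\,p^n$. Hence $\sigma(\mathbb Z_p^n)/p^n\to1$ as $p\to\infty$ with $n$ fixed.

So (1) is off by a factor of $2$ for some families, and never by more. On the other hand, it cannot be replaced by $\sigma(G)\le cN$ with an absolute constant $c<1$.

**Corollary D (exact values).**

| $G$ | $\mathbb Z_2^2$ | $\mathbb Z_2^3$ | $\mathbb Z_2\times\mathbb Z_4$ | $\mathbb Z_3^2$ | $\mathbb Z_2^4$ | $\mathbb Z_2^2\times\mathbb Z_4$ | $\mathbb Z_2^5$ | $\mathbb Z_2^3\times\mathbb Z_4$ |
|---|---|---|---|---|---|---|---|---|
| $N$ | 4 | 8 | 8 | 9 | 16 | 16 | 32 | 32 |
| $\sigma(G)$ | 4 | 6 | 7 | 8 | 10 | 11 | 19 | 19 |

**Theorem E (uncertainty principle).** Let $t=|\{x\in G:2x=0\}|$. Then
$$\frac{N(t-1)}2+\frac Nt-1\ \le\ \zeta(G)\ \le\ \min\Big\{\frac{N(N-1)}2,\ 128\,Nt\log^2(2N)\Big\}.$$

The left side is at least $Nt/4$, so this determines $\zeta(G)$ within a factor $O(\log^2N)$. For almost every window and all $f\ne0$ we obtain $|\operatorname{supp}V_\varphi f|\ge N(N+1)/2$, which is sharp for every $\mathbb Z_2^n$. For odd $N$ we obtain $|\operatorname{supp}V_\varphi f|\ge N^2-128N\log^2(2N)$.

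### Conventions

We write $\doteq$ for equality up to a unimodular scalar. We use the standard relations
$$\pi(\lambda)\pi(\mu)\doteq\pi(\lambda+\mu),\qquad \pi(\lambda)\pi(\mu)=e(\lambda,\mu)\pi(\mu)\pi(\lambda),\qquad \operatorname{Tr}\pi(\lambda)=0\ \ (\lambda\ne0),$$
where $e$ is a nondegenerate alternating bicharacter on $\Gamma$. In particular, the $\pi(\lambda)$ form an orthogonal basis of the $N\times N$ matrices.

An upper bound on the rank of a Gabor subfamily holds for all windows once it holds on a nonempty open set of windows. Logarithms are natural.

## 2. Upper bounds

The first lemma is a quantitative form of the hereditary property in [M18].

**Lemma 1.** If $H\le G$ is nontrivial, then $\sigma(G)-1\le[G:H](\sigma(H)-1)$.

*Proof.* Let $\Lambda_0\subseteq H\times\widehat H$ be dependent of size $\sigma(H)$. The set
$$\Lambda=\{(h,\xi)\in H\times\widehat G:(h,\xi|_H)\in\Lambda_0\}$$
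has $[G:H]\sigma(H)$ elements. For $\varphi\in\mathbb C^G$ and $g\in G$, define $\varphi_g\in\mathbb C^H$ by $\varphi_g(u)=\varphi(g+u)$. Then
$$(\pi(h,\xi)\varphi)_g=\xi(g)\,\pi(h,\xi|_H)\varphi_g.$$
So on each coset of $H$, the vectors $\pi(\lambda)\varphi$, $\lambda\in\Lambda$, span a space of dimension at most $\sigma(H)-1$. Their full span therefore has dimension at most $r=[G:H](\sigma(H)-1)<|\Lambda|$. Any $r+1$ elements of $\Lambda$ form a dependent set. ∎

### Proof of Theorem A(1)

By Lemma 1 it suffices to show $\sigma(\mathbb Z_p^2)\le p^2-1$. In this proof $\pi$ denotes the shifts of $\mathbb Z_p$.

As in [M18], regard a window on $\mathbb Z_p^2$ as a $p\times p$ matrix $Z$. Its shifts are $\pi(\lambda)Z\pi(\mu)^T$. Transposition permutes the $\pi(\mu)$, $\mu\ne0$, up to phases. So the maps $Z\mapsto\pi(\lambda)Z$ and $Z\mapsto Z\pi(\mu)$, for $\lambda,\mu\ne0$, are distinct time-frequency shifts up to phases.

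Let $S$ contain exactly one element of each pair $\pm\lambda$, $\lambda\ne0$. Fix $\lambda_0\in S$ and put
$$S'=\{\lambda_0\}\cup\{-\nu:\nu\in S,\ \nu\ne\lambda_0\}.$$
Let $L^\pm=\operatorname{span}\pi(\pm S)$. The space of traceless matrices is $L^+\oplus L^-$. The bilinear form $\operatorname{Tr}(XY)$ vanishes on each summand.

For $Z$ near $I$, the projection $ZL^+Z^{-1}\to L^+$ along $L^-$ is an isomorphism. Hence there is $Y\in L^+$ with
$$X:=ZYZ^{-1}=\pi(\lambda_0)+\sum_{\nu\in S}a_\nu\pi(\nu)^{-1}.$$
Now
$$0=\operatorname{Tr}Y^2=\operatorname{Tr}X^2=2p\,a_{\lambda_0}.$$
So $X$ is a nonzero element of $\operatorname{span}\pi(S')$. The identity $XZ-ZY=0$ is then a nontrivial relation among the $p^2-1$ vectors
$$\pi(\lambda)Z\quad(\lambda\in S'),\qquad Z\pi(\mu)\quad(\mu\in S).$$
These vectors are dependent for all $Z$ near $I$, hence for all $Z$. ∎

### Proof of Theorem A(3)

Put $a=2^j$, $b=|B|$ and $H=\mathbb Z_2^j\times B$. On $\mathbb Z_2^j$ we have $\pi(x,\xi)^T=\xi(x)\pi(x,\xi)$. So the shifts with $\xi(x)=-1$ form a basis of the skew-symmetric $a\times a$ matrices.

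A window on $H$ is an $a\times b$ matrix $Z$, on which these shifts act by left multiplication. The skew-symmetric $X$ with $XZ=0$ correspond to the alternating forms on $\mathbb C^a/\operatorname{im}Z$. They form a space of dimension at least $\binom{a-b}2\ge1$.

Thus these $\binom a2$ shifts of $Z$ always have rank at most $\binom a2-\binom{a-b}2<\binom a2$. Consequently
$$\sigma(H)-1\le\binom a2-\binom{a-b}2=ab\Big(1-\frac{b+1}{2a}\Big).$$
Now apply Lemma 1. ∎

### Proof of Theorem A(2)

The cases $n=2,3$ are part (3) with $j=2$ and $|B|=1,2$. For $n=4$ we show $\sigma(\mathbb Z_2^4)\le10$ and apply Lemma 1. We use the octonionic identity underlying ten-dimensional super Yang–Mills theory (see [BH]).

On $\mathbb O^2=\mathbb R^{16}$ define
$$\gamma_0(x,y)=(x,-y),\qquad\gamma(a)(x,y)=(ay,\bar ax)\quad(a\in\mathbb O).$$
By alternativity, $\gamma(a)^2=|a|^2I$. Also $\gamma(a)$ anticommutes with $\gamma_0$. An orthonormal basis of $\mathbb O$ therefore gives nine pairwise anticommuting involutions $\gamma_0,\gamma_1,\dots,\gamma_8$.

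Given $(x,y)\neq0$, put
$$X=\tfrac12(|x|^2+|y|^2)I+\tfrac12(|y|^2-|x|^2)\gamma_0-\gamma(x\bar y).$$
By alternativity again,
$$X(x,y)=\big(|y|^2x-(x\bar y)y,\ |x|^2y-(y\bar x)x\big)=0.$$
So $\varphi,\gamma_0\varphi,\dots,\gamma_8\varphi$ are dependent for every $\varphi\in\mathbb R^{16}$. The relevant minors are polynomials, so the same holds for every $\varphi\in\mathbb C^{16}$.

Eight anticommuting involutions on $\mathbb C^{16}$ define the unique irreducible representation of the Clifford algebra $\mathrm{Cl}_8(\mathbb C)\cong M_{16}(\mathbb C)$. By Schur's lemma, a ninth is a scalar multiple of their product. Hence the dependence holds for any nine anticommuting involutions on $\mathbb C^{16}$.

The shifts of $\mathbb Z_2^4$ are, up to phases, the fourfold tensor products of $I$ and the Pauli matrices $\mathsf X,\mathsf Y,\mathsf Z$. They include the nine anticommuting involutions
$$\mathsf Z^{\otimes(i-1)}\otimes\mathsf X\otimes I^{\otimes(4-i)},\qquad \mathsf Z^{\otimes(i-1)}\otimes\mathsf Y\otimes I^{\otimes(4-i)}\quad(1\le i\le4),\qquad\mathsf Z^{\otimes4}.$$
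Together with the identity, these give a dependent set of size $10$. ∎

## 3. The lower bound

Let $U_1,\dots,U_k$ be unitaries on $\mathbb C^N$ with $\operatorname{Tr}U_i^*U_j=0$ for $i\ne j$. Suppose that $U_1\varphi,\dots,U_k\varphi$ are dependent for every $\varphi$, and that no proper subfamily has this property. Let $L=\operatorname{span}\{U_i\}$. Then $k\ge2$, and the matrix $[U_1\varphi\ \cdots\ U_k\varphi]$ has generic rank $k-1$.

Choose $k-1$ generically independent rows of this matrix. Let $c_i(\varphi)$ be their signed maximal minors, and set
$$\mathcal X(\varphi)=\sum_i c_i(\varphi)U_i.$$
This is a nonzero homogeneous polynomial map of degree $k-1$. By Laplace expansion, $\mathcal X(\varphi)\varphi=0$. Whenever $\mathcal X(\varphi)\ne0$, it spans
$$K(\varphi)=\{Y\in L:Y\varphi=0\}.$$

Let $R\subseteq L$ be the Zariski closure of the image of $\mathcal X$. It is an irreducible cone of singular matrices. Let $\rho\ge1$ be the largest rank of an element of $R$. Let $R^\circ$ be the dense open set of smooth points of $R$ of rank $\rho$.

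The standard description of the tangent space to the variety of matrices of rank at most $\rho$ gives
$$Y(\ker X)\subseteq\operatorname{im}X\qquad(X\in R^\circ,\ Y\in T_XR).\tag{2}$$
Arguments based on (2) go back to Flanders [Fl]; see [BŠ] for rank bounds for locally linearly dependent operators. We combine (2) with a dimension count and a trace computation.

**Proposition 2.** We have
$$\dim R=\rho+1\le k-1\qquad\text{and}\qquad N(\rho+2)\le2k\rho.$$
Consequently $k\ge N/2+2$.

*Proof.* Choose $\varphi$ with $X=\mathcal X(\varphi)\in R^\circ$, and put $T=T_XR$. Since $R$ is a cone, $X\in T$.

By (2), evaluation $Y\mapsto Y\varphi$ maps $T$ into $\operatorname{im}X$. Its kernel is $K(\varphi)=\mathbb CX$. Differentiating $\mathcal X(\varphi)\varphi=0$ in a direction $\psi$ gives
$$d\mathcal X_\varphi(\psi)\,\varphi=-X\psi.$$
Since $d\mathcal X_\varphi(\psi)\in T$, evaluation maps $T$ onto $\operatorname{im}X$. Thus $\dim R=\dim T=\rho+1$. As $L$ contains invertible matrices, $R\ne L$, so $\rho+1\le k-1$.

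Let $P$ and $Q$ be the orthogonal projections onto $\operatorname{im}X$ and $(\ker X)^\perp$. Both have rank $\rho$. With $\|\cdot\|_2$ the Hilbert–Schmidt norm, consider the positive semidefinite Hermitian form
$$h(Y)=\|PY\|_2^2+\|YQ\|_2^2\qquad(Y\in L).$$
In the orthonormal basis $U_i/\sqrt N$ of $L$, its trace is $2k\rho/N$.

For $Y\in T$, condition (2) says $(I-P)Y(I-Q)=0$. Hence
$$h(Y)=\|Y\|_2^2+\|PYQ\|_2^2\ge\|Y\|_2^2,\qquad h(X)=2\|X\|_2^2.$$
Extend $X/\|X\|_2$ to an orthonormal basis of $T$, and then to one of $L$. Computing the trace in this basis gives $2k\rho/N\ge\rho+2$.

Finally, since $1\le\rho\le k-2$,
$$k\ge\frac N2\cdot\frac{\rho+2}{\rho}\ge\frac N2\cdot\frac k{k-2}.$$
Therefore $k-2\ge N/2$. ∎

This proves the inequality in Theorem B. For the rest of this section, the $U_i$ are the $\pi(\lambda)$, $\lambda\in\Lambda$, for a minimal dependent set $\Lambda$. *Invariant* means invariant under conjugation by every $\pi(\mu)$, $\mu\in\Gamma$.

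**Lemma 3.**

1. Every invariant subspace of $L$ is spanned by some of the $\pi(\lambda)$, $\lambda\in\Lambda$.
2. $R$ is invariant and spans $L$.
3. If $R$ is a hypersurface in $L$ with irreducible equation $F$, then $\deg F\ge2$ and $F^{N-\rho}$ divides $\det|_L$.

*Proof.* (1) The $\pi(\lambda)$ are eigenvectors of the conjugation action, with distinct characters.

(2) For any nonempty Zariski open subset $\Omega$ of $\{\mathcal X\neq0\}$, the cone $R$ is the closure of $\bigcup_{\varphi\in\Omega}K(\varphi)$. Since $\pi(\mu)K(\varphi)\pi(\mu)^*=K(\pi(\mu)\varphi)$, it is invariant. If its span were proper, then by (1) some $c_i$ would vanish identically. This contradicts minimality.

(3) By (2), $F$ is not linear. The determinant vanishes to order at least $N-\rho$ at each matrix of rank $\rho$. At a general point of $R$, the order of vanishing of $\det|_L$ is the multiplicity of its factor $F$. ∎

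### Equality in Theorem B

For $\mathbb Z_2$, any three vectors in $\mathbb C^2$ are dependent, so equality holds. For $\mathbb Z_2^n$ with $n=2,3,4$, equality follows from Theorem A(2).

Conversely, let $\Lambda$ be a minimal dependent set of size $k=N/2+2$. In particular $N$ is even. Translating $\Lambda$, we may assume $0\in\Lambda$.

Proposition 2 forces $\rho=N/2$, so $R$ is a hypersurface. By Lemma 3(3), $\det|_L=F^{N/2}$ for an irreducible quadratic form $F$ with $F(I)=1$.

Let $L_0=\operatorname{span}\pi(\Lambda\setminus\{0\})$. For $Y\in L_0$, the coefficient of $z^{N-1}$ in $\det(zI+Y)$ is $\operatorname{Tr}Y=0$. Hence
$$F(zI+Y)=z^2-q(Y)$$
for a quadratic form $q$ on $L_0$. It is nonzero because $F$ is irreducible.

If $q(Y)=z^2\ne0$, then both $Y+zI$ and $Y-zI$ lie in $R$. So both have kernels of dimension at least $N/2$, and therefore $Y^2=q(Y)I$. By continuity this identity holds on all of $L_0$.

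Taking $Y=\pi(\lambda)$ shows that $2\lambda=0$ for all $\lambda\in\Lambda$. For distinct nonzero $\lambda,\mu\in\Lambda$, polarization shows that $\pi(\lambda)\pi(\mu)+\pi(\mu)\pi(\lambda)$ is scalar. It is also a multiple of the traceless matrix $\pi(\lambda+\mu)$, so it vanishes. Thus $e(\lambda,\mu)=-1$.

Choose $2j$ nonzero elements of $\Lambda$, where $j=\lfloor(N+2)/4\rfloor\ge N/4$. Their commutation matrix over $\mathbb F_2$ has zeros on the diagonal and ones elsewhere. It is invertible because its size is even. So they generate a subgroup $E\cong\mathbb Z_2^{2j}$ on which $e$ is nondegenerate, and $\Gamma=E\oplus E^\perp$.

In particular $2^j\mid N$. Since $2^{N/4}>N$ for $N>16$, we have $N\le16$. The divisibility also excludes $N=6,10,12,14$. For $N=2,4,8,16$, the order of $E^\perp$ is $1,4,4,1$ respectively.

The group $\mathbb Z_4$ has no nondegenerate alternating bicharacter. So $E^\perp$ is trivial or $\mathbb Z_2^2$. Thus $\Gamma$, and hence $G$, has exponent $2$. ∎

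### Proof of Corollary D

For the $2$-groups in the table, the bounds in Theorems A(2) and B coincide once the equality statement is taken into account.

For $\mathbb Z_3^2$, Theorems A(1) and B give $7\le\sigma\le8$. Suppose there is a minimal dependent set with $k=7$. Proposition 2 gives $\rho\in\{4,5\}$.

*Case $\rho=5$.* Here $R$ is a hypersurface. Lemma 3(3) gives $\det|_L=F^4\ell$, with $F$ an irreducible quadratic form and $\ell$ linear. By unique factorization, $\ker\ell$ is invariant, so it contains some $\pi(\lambda)$. This is impossible, since $\pi(\lambda)$ is invertible.

*Case $\rho=4$.* Here $\dim R=5$. A sum of two elements of $R$ has rank at most $8$, so the image of the addition map $R\times R\to L$ has empty interior. Hence its differential is never surjective at a pair of smooth points:
$$\dim(T_XR+T_{X'}R)\le6\qquad(X,X'\in R^\circ).$$

A family of $5$-dimensional subspaces meeting pairwise in dimension at least $4$ either lies in one $6$-dimensional subspace or contains a common $4$-dimensional subspace. The first alternative contradicts Lemma 3(2), because $X\in T_XR$.

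In the second alternative, $\bigcap_{X\in R^\circ}T_XR$ is a nonzero invariant subspace, so it contains some $\pi(\lambda)$. By (2), this invertible matrix maps the $5$-dimensional space $\ker X$ into the $4$-dimensional space $\operatorname{im}X$. This is a contradiction. ∎

## 4. Asymptotic values

### Proof of Theorem C(1)

Let $q$ be an odd prime dividing $|G_0|$, and fix $0<\delta<1$. Since $\log q/\log 2$ is irrational, there are arbitrarily large $i,j$ with
$$(1-\delta)2^j\le q^i\le(1-\delta/2)2^j.$$
Choose them large enough that $q^i\le2^j-2$.

For $d\ge\max(i,j)$, the group $G_0^d$ contains $\mathbb Z_2^j\times\mathbb Z_q^i$. With $N=|G_0|^d$, Theorems A(3) and B give
$$N/2+2\le\sigma(G_0^d)\le(1+\delta)N/2+1.\qquad∎$$

### Three lemmas for Theorem C(2)

For $\Lambda\subseteq\Gamma$ and $s\in G$, write $\Lambda_s=\{\xi:(s,\xi)\in\Lambda\}$. Lemma 4 reduces independence to bounding the zeros of combinations of the characters in each $\Lambda_s$. Lemma 5 bounds these zeros by an interpolation degree. Lemma 6 finds coordinates in which all these degrees are small.

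The first lemma adapts the extremal monomial method of [LPW].

**Lemma 4.** Suppose that, for every $s$, each nonzero linear combination of the characters in $\Lambda_s$ has at most $z$ zeros on $G$. If $|\Lambda|\le N-z$, then $\Lambda$ is not dependent.

*Proof.* Put $v_s(y)=(\xi(y))_{\xi\in\Lambda_s}$, and enumerate $G=\{x_1,\dots,x_N\}$. We build disjoint sets $B_s\subseteq G$, initially empty, in $N$ stages. At stage $j$, for each $s$, add $y=x_j+s$ to $B_s$ if both of the following hold:

* $y$ has not yet been assigned to any set;
* $v_s(y)\notin\operatorname{span}v_s(B_s)$.

Different $s$ consider different $y$ at a given stage, so there are no conflicts.

Suppose that $|B_s|<|\Lambda_s|$ for some $s$ at the end. Then more than $N-|\Lambda|\ge z$ points $y$ are unassigned. For each of them, $v_s(y)$ lies in the proper subspace $\operatorname{span}v_s(B_s)$. So a nonzero combination of the characters in $\Lambda_s$ vanishes at all of them, contrary to the hypothesis. Hence $|B_s|=|\Lambda_s|$ for all $s$.

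Consider the minor of $[\pi(\lambda)\varphi]_{\lambda\in\Lambda}$ on the rows $\bigcup_sB_s$. By Laplace expansion it equals
$$\sum_{(B'_s)}\pm\prod_s\Big(\det\big(v_s(y)\big)_{y\in B'_s}\prod_{y\in B'_s}\varphi(y-s)\Big),$$
summed over the partitions of these rows with $|B'_s|=|\Lambda_s|$. The term of $(B_s)$ is nonzero. We show that no other nonzero term has the same monomial in $\varphi$.

Let $(B'_s)$ give a nonzero term with that monomial. Put
$$S_j=\{s:x_j+s\in B_s\},\qquad S'_j=\{s:x_j+s\in B'_s\}.$$
Comparing exponents of $\varphi(x_j)$ gives $|S_j|=|S'_j|$.

Assume that $S_i=S'_i$ for all $i<j$, and let $s\in S'_j$. The point $x_j+s$ was unassigned before stage $j$, because the sets $B'_{s'}$ are disjoint. The vector $v_s(x_j+s)$ is independent of those chosen earlier for $s$, because the determinant for $B'_s$ is nonzero. So $s\in S_j$. Thus $S'_j\subseteq S_j$, and the two sets are equal.

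By induction the partitions coincide. The minor is therefore a nonzero polynomial. ∎

From now on $G=\mathbb F_p^n$ and $\omega=e^{2\pi i/p}$. We identify $\xi\in\mathbb F_p^n$ with the character $y\mapsto\omega^{\xi\cdot y}$.

Call a subset of an $\mathbb F_p$-vector space *$d$-interpolable* if every $\mathbb F_p$-valued function on it is the restriction of a polynomial of degree less than $d$. The next proof uses reduction modulo $1-\omega$, as in Frenkel's proof of Chebotarev's theorem [Fr].

**Lemma 5.** Let $1\le d<p$, and let $C\subseteq\mathbb F_p^n$ be $d$-interpolable. Then a nonzero function $g(y)=\sum_{\xi\in C}c_\xi\omega^{\xi\cdot y}$ has at most $(d-1)p^{n-1}$ zeros.

*Proof.* Suppose $g$ vanishes on a set $U$. This is a linear condition over $\mathbb Q(\omega)$ on the coefficients. So we may assume that the $c_\xi$ lie in $\mathbb Z[\omega]$ and are not all divisible by $1-\omega$.

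Multiplication by $c=\sum c_\xi[\xi]$ on the complex group algebra of $\mathbb F_p^n$ has eigenvalues $g(y)$. Its rank is therefore at most $p^n-|U|$. Reduction modulo $1-\omega$ cannot increase the rank.

The reduced group algebra is
$$\mathbb F_p[u_1,\dots,u_n]/(u_1^p,\dots,u_n^p),\qquad[\xi]=\prod_i(1+u_i)^{\xi_i}.$$
The coefficient of $u^\alpha$ in the reduction $\tilde c$ is $\sum_\xi\tilde c_\xi\prod_i\binom{\xi_i}{\alpha_i}$. These binomial products with $|\alpha|<d$ span the polynomials of degree less than $d$. By interpolability, some coefficient with $|\alpha|<d$ is nonzero.

Let $u^\alpha$ be the least monomial of $\tilde c$ in graded lexicographic order, so $|\alpha|\le d-1$. The elements $u^\beta\tilde c$ with $0\le\beta_i<p-\alpha_i$ have distinct least monomials, and so are independent. Hence
$$p^n-|U|\ge\prod_i(p-\alpha_i)\ge p^n-(d-1)p^{n-1}.\qquad∎$$

Write $e(\lambda,\mu)=\omega^{[\lambda,\mu]}$, so that $[\cdot,\cdot]$ is a symplectic form on $\Gamma=\mathbb F_p^{2n}$. A *Lagrangian* is an $n$-dimensional isotropic subspace. The passage to top-degree forms below is in the spirit of Ellenberg and Erman [EE].

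**Lemma 6.** Let $1\le D<p$ be an integer and let $|\Lambda|\le(D/2n)^{n+1}$. Then there is a Lagrangian $A$ such that the intersection of $\Lambda$ with every coset of $A$ is $D$-interpolable.

*Proof.* For $1\le d\le D$, let $\mathcal P_d$ be the space of homogeneous polynomials of degree $d$ on $\Gamma$. For a Lagrangian $A$, let $\mathcal T_d(A)\subseteq\mathcal P_d^*$ consist of the functionals that factor through restriction to $A$. Put
$$r_d=\frac{\dim\mathcal P_d}{\dim\mathcal T_d(A)}=\prod_{i=n}^{2n-1}\Big(1+\frac di\Big)>\Big(\frac d{2n}\Big)^n.$$

*Step 1: $\mathcal P_d$, and hence its dual, is irreducible under $\mathrm{Sp}(\Gamma)$.*

Let an invariant subspace contain $P\ne0$. As $d<p$, there is $v\in\Gamma$ with $P(v)\ne0$. Applying transvections, the subspace contains $P(\lambda+c[\lambda,v]v)$ for every $c\in\mathbb F_p$.

This expression has degree $d<p$ in $c$. So the subspace contains its leading coefficient $P(v)[\lambda,v]^d$. By transitivity on nonzero vectors, it contains the $d$th power of every linear form. These powers span $\mathcal P_d$, by polarization.

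*Step 2: averaging.*

For a subspace $W\subseteq\mathcal P_d^*$, let $f(W)$ be the average of $\dim(W\cap\mathcal T_d(A))$ over all Lagrangians $A$. We claim that
$$f(W)\le\frac{\dim W}{r_d}.\tag{3}$$
This is the usual maximal-slope argument. We have
$$f(W+W')+f(W\cap W')\ge f(W)+f(W').$$
Let $m=\max_{W\ne0}f(W)/\dim W$. The inequality shows that the subspaces with $f(W)=m\dim W$ are closed under sums. The largest of them is nonzero and $\mathrm{Sp}(\Gamma)$-invariant, so it equals $\mathcal P_d^*$ by Step 1. Thus $m=1/r_d$, which proves (3).

*Step 3: choice of $d$ and $A$.*

Let $\mathcal B_d$ be the space of functions $b:\Lambda\to\mathbb F_p$ with $\sum_\lambda b(\lambda)P(\lambda)=0$ for all polynomials $P$ of degree less than $d$. The same sum, for $P\in\mathcal P_d$, defines a map $\mathcal B_d\to\mathcal P_d^*$ with kernel $\mathcal B_{d+1}$. Call its image $W_d$. Then
$$\sum_{d=1}^D\dim W_d\le|\Lambda|\le\Big(\frac D{2n}\Big)^{n+1}\le\frac{D^{n+1}}{(n+1)(2n)^n}<\sum_{d=1}^Dr_d.$$
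So $\dim W_d<r_d$ for some $d\le D$. By (3), some Lagrangian $A$ satisfies $W_d\cap\mathcal T_d(A)=0$.

*Step 4: interpolation.*

Let $C=\Lambda\cap(\lambda_0+A)$, and let $b\in\mathcal B_d$ be supported on $C$. For $P\in\mathcal P_d$, the difference $P(\lambda)-P(\lambda-\lambda_0)$ has degree less than $d$. Hence
$$\sum_{\lambda\in C} b(\lambda)P(\lambda)=\sum_{\lambda\in C} b(\lambda)P(\lambda-\lambda_0).$$
This functional lies in $W_d\cap\mathcal T_d(A)=0$, so $b\in\mathcal B_{d+1}$.

By duality, polynomials of degree less than $d$ and polynomials of degree at most $d$ induce the same space of functions on $C$. That space contains the constants and is closed under multiplication by linear forms. So it contains every function on $C$. ∎

### Proof of Theorem C(2)

Put $N=p^n$ and $\varepsilon=2np^{-1/(n+1)}$. If $\varepsilon\ge1/2$, the claim follows from Theorem B. Otherwise $p$ is odd, and $D=\lceil\varepsilon p\rceil$ satisfies $D<p$ and $(D/2n)^{n+1}\ge N$.

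Let $|\Lambda|\le(1-\varepsilon)N$, and choose $A$ by Lemma 6. By Witt's theorem, some $g\in\mathrm{Sp}(\Gamma)$ maps $A$ to $\{0\}\times\widehat G$. The Weil representation provides a unitary $U$ with $U\pi(\lambda)U^*\doteq\pi(g\lambda)$ for all $\lambda$ (see [G]). So $\Lambda$ is dependent if and only if $g\Lambda$ is.

We may therefore assume that every $\Lambda_s$ is $D$-interpolable. By Lemma 5, the hypothesis of Lemma 4 holds with $z=(D-1)p^{n-1}<\varepsilon N$. Hence $\Lambda$ is not dependent. ∎

## 5. Proof of Theorem E

### The lower bound

We extend the sign cancellation used for Klein subgroups in [M18]. Let $G[2]=\{x:2x=0\}$. The set
$$\Lambda_0=\{(x,\xi):x\in G[2],\ \xi(x)=-1\}$$
has $N(t-1)/2$ elements. For $(x,\xi)\in\Lambda_0$ and any coset $C$ of $G[2]$, the substitution $y\mapsto y+x$ shows that
$$\sum_{y\in C}\varphi(y)\,\xi(y)\varphi(y-x)=0.$$

If $\varphi$ has no zero entry, these are $N/t$ independent linear conditions satisfied by all $\pi(\lambda)\varphi$, $\lambda\in\Lambda_0$. So these vectors have rank at most $N-N/t$, for such $\varphi$ and hence for all $\varphi$. Adding any $N/t-1$ further elements to $\Lambda_0$ leaves it non-spanning.

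### The bound $N(N-1)/2$

Let $\Lambda$ be non-spanning, put $k=|\Lambda|\ge1$, and define
$$\Phi(M)=\sum_{\lambda\in\Lambda}\pi(\lambda)M\pi(\lambda)^*.$$
For a unit vector $\varphi$, the positive semidefinite matrix $\Phi(\varphi\varphi^*)$ has trace $k$ and rank at most $N-1$. By Cauchy–Schwarz,
$$\frac{k^2}{N-1}\le\operatorname{Tr}\big(\Phi(\varphi\varphi^*)^2\big)=\sum_{\lambda,\mu\in\Lambda}|\langle\pi(\lambda)\varphi,\pi(\mu)\varphi\rangle|^2.$$

For $\varphi$ uniform on the unit sphere and any matrix $W$,
$$\mathbb E|\langle W\varphi,\varphi\rangle|^2=\frac{|\operatorname{Tr}W|^2+\operatorname{Tr}W^*W}{N(N+1)}.$$
Averaging gives
$$\frac{k^2}{N-1}\le k+\frac{k(k-1)}{N+1},$$
which simplifies to $2k\le N(N-1)$.

### The logarithmic bound

The $2$-torsion enters through the following operator norm estimate.

**Lemma 7.** The operator $J=\sum_{\lambda\in\Lambda}\pi(\lambda)\otimes\pi(\lambda)^*$ satisfies $\|J\|^2\le kNt$.

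*Proof.* Put $E_\lambda=\pi(\lambda)\otimes\pi(\lambda)^*$. On $\mathbb C^{G\times G}$,
$$E_{(x,\xi)}w(a,b)=\xi(a-b-x)\,w(a-x,b+x).$$
For unit vectors $w,w'$, let $m(d)=\sum_{a-b=d}|w(a,b)|^2$, and define $m'$ likewise. Plancherel in $\xi$, followed by Cauchy–Schwarz, gives
$$\sum_{\lambda\in\Gamma}|\langle E_\lambda w,w'\rangle|^2=N\sum_{x,d}\Big|\sum_{a-b=d}w(a-x,b+x)\overline{w'(a,b)}\Big|^2\le N\sum_{x,d}m(d-2x)m'(d)\le Nt.$$
The last step holds because $x\mapsto2x$ is $t$-to-one onto its image. Cauchy–Schwarz over $\Lambda$ now gives $|\langle Jw,w'\rangle|^2\le kNt$. ∎

We use the matrix Gaussian series inequality [T, Theorem 4.1.1]. For $d_1\times d_2$ complex matrices $M_i$ and independent standard real Gaussians $g_i$,
$$\mathbb E\Big\|\sum_i g_iM_i\Big\|\le\sqrt{2\log(d_1+d_2)}\ \max\Big\{\Big\|\sum_i M_iM_i^*\Big\|,\Big\|\sum_i M_i^*M_i\Big\|\Big\}^{1/2}.\tag{4}$$
Splitting into real and imaginary parts gives the same bound for standard complex Gaussians, normalized by $\mathbb E|g_i|^2=1$. We decouple and apply (4) twice, a standard method for matrix chaoses (cf. [HP]).

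We may assume $k\ge N$. Put $\ell=\log(2N)$. Let $g,g'$ be independent standard complex Gaussian vectors in $\mathbb C^N$. Then $u=(g+g')/\sqrt2$ and $v=(g-g')/\sqrt2$ are also independent and standard, and
$$gg^*-g'g'^*=uv^*+vu^*.$$
The matrix $\Phi(gg^*)$ is always singular and has mean $kI$. So, by Jensen's inequality,
$$k\le\mathbb E\|\Phi(gg^*)-kI\|\le\mathbb E\|\Phi(gg^*-g'g'^*)\|\le2\,\mathbb E\|\Phi(uv^*)\|.\tag{5}$$

Let $A(v)=[\pi(\lambda)v]_{\lambda\in\Lambda}$, an $N\times k$ matrix. Define the $N^2\times N$ matrix $B(v)$ by $B(v)f=J(v\otimes f)$. Let $(e_i)$ be the standard basis of $\mathbb C^N$.

For fixed $v$, write $\Phi(uv^*)=\sum_i u_iC_i$ with $C_i=\Phi(e_iv^*)$. Expanding, and using the orthogonality of the $\pi(\lambda)$, gives
$$\sum_iC_i^*C_i=NA(v)A(v)^*,$$
$$\sum_iC_iC_i^*=\sum_{\lambda,\mu\in\Lambda}\big(v^*\pi(\lambda)^*\pi(\mu)v\big)\,\pi(\lambda)\pi(\mu)^*=B(v)^*B(v).$$
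By (4),
$$\mathbb E\|\Phi(uv^*)\|\le\sqrt{2\ell}\,\big(\sqrt N\,\mathbb E\|A(v)\|+\mathbb E\|B(v)\|\big).\tag{6}$$

Both $A(v)$ and $B(v)$ are linear in $v$, and
$$\sum_iA(e_i)A(e_i)^*=kI,\qquad\sum_iA(e_i)^*A(e_i)=NI,$$
$$\sum_iB(e_i)B(e_i)^*=JJ^*,\qquad\sum_iB(e_i)^*B(e_i)=kNI.$$
Since $N+k\le N+N^2\le(2N)^2$, inequality (4) and Lemma 7 give
$$\mathbb E\|A(v)\|\le2\sqrt{k\ell},\qquad\mathbb E\|B(v)\|\le2\sqrt{kNt\ell}.$$
Substituting into (5) and (6) yields $k\le8\sqrt2\,\ell\sqrt{kNt}$. Therefore $k\le128Nt\ell^2$. ∎

## 6. Questions left open

1. By Lemma 1, $(\sigma(\mathbb Z_2^d)-1)/2^d$ is nonincreasing in $d$. By Theorems A and B, its limit lies in $[1/2,9/16]$. What is the limit?
2. Is $\sigma(\mathbb Z_p^2)=p^2-1$ for every odd prime $p$? We have proved this for $p=3$. In general we have shown $p^2-4p^{5/3}<\sigma(\mathbb Z_p^2)\le p^2-1$.
3. Can the logarithmic factor in Theorem E be removed?
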